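\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\cut}{cut}
\newcommand{\veps}{\varepsilon}

\title{Mimicking Networks for Reliability Have Unbounded Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a network whose components fail independently at random, and which
is attached to the outside world at $k$ terminal vertices. Can it always be
replaced by an equivalent network whose size depends only on $k$? For two
terminals a single edge suffices. If the goal is to preserve minimum cuts
rather than probabilities of disconnection, then such \emph{mimicking
networks} exist for every $k$, by a theorem of Hagerup, Katajainen, Nishimura,
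and Ragde.

We show that for reliability the answer is negative. Under edge failures,
there is a network with three terminals and $n$ other vertices, every
mimicking network of which has $\Omega(n)$ vertices. If vertices may fail as
well, the same holds with six terminals. Both bounds apply even when the
disconnection probabilities may be distorted by a factor $2^{cn}$, for a
constant $c>0$. We also prove a matching upper bound. For fixed $k$ and small
fixed $\veps>0$, preserving disconnection probabilities that are at least $p$
within a factor $(e/p)^{\veps}$ takes $\Theta(\log(1/p))$ vertices in the
worst case.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Computing the probability that an unreliable network stays connected is
\#P-hard \cite{Val79}, and so it is common to simplify the network first.
The simplest reductions replace two edges in series, or in parallel, by one
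edge. More generally, any part of the network that meets the rest in only two
vertices behaves like a single edge with a suitable failure probability. The
result of such a reduction is again an ordinary network, which can be
simplified further or passed to any algorithm.

For a part that meets the rest in three vertices, the natural candidates for
a replacement are a triangle and a star. They do not suffice in general, and
approximate or modified transformations have been studied since the work of
Lehman \cite{Leh63} and of Rosenthal and Frisque \cite{RF77}. One reason is
that the connectivity of three vertices is described by four numbers, whereas
a triangle or a star has only three parameters. This leaves the possibility
that a replacement with ten vertices, or a thousand, always exists. We rule
out every such bound. Let us first make the question precise.

A \emph{network} $G$ is a finite undirected graph, with parallel edges but no
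loops, together with a set $Q\subseteq V(G)$ of $k$ \emph{terminals}. Its
\emph{elements} are its edges and its non-terminal vertices. Each element $v$
\emph{fails} with a given probability $f(v)\in[0,1]$, independently of the
others, and otherwise it \emph{works}. We call $G$ an \emph{edge-failure
network} if $f(v)=0$ for every non-terminal vertex $v$. The \emph{size} of $G$
is its number of non-terminal vertices.

A \emph{link} is a path between two distinct terminals whose inner vertices
are all non-terminals. It works if all its elements work. For a set $F$ of
pairs of terminals, let $\sep_G(F)$ be the probability that no pair in $F$ has
a working link. For disjoint nonempty sets $A_1,\ldots,A_r\subseteq Q$, we
write $\sep_G(A_1,\ldots,A_r)$ when $F$ consists of all pairs whose members
lie in two different sets $A_j$. Singletons are written without braces. Two
cases are of special interest.
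\begin{itemize}
\item \emph{Partitions.} If the sets $A_j$ partition $Q$, then
$\sep_G(A_1,\ldots,A_r)$ is the probability that no two terminals in different
parts are connected.
\item \emph{Source--sink pairs.} For two sets, $\sep_G(A,B)$ is the
probability that $A$ is disconnected from $B$ when the remaining terminals are
out of service.
\end{itemize}

\begin{definition}[Mimicking network for reliability]
\label{def:mimic}
Let $G$ be a network, let $\mathcal F$ be a family of sets of pairs of
terminals, and let $\alpha\ge1$. A \emph{mimicking network of quality $\alpha$
for $\mathcal F$} is a network $H$ with the same terminals, such that
$$\alpha^{-1}\sep_G(F)\le\sep_H(F)\le\alpha\sep_G(F)
  \qquad\text{for all }F\in\mathcal F.$$
It is \emph{exact} if $\alpha=1$.
\end{definition}

The graph of $H$ need not be related to that of $G$, and its failure
probabilities can be arbitrary reals in $[0,1]$.

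The requirements in our lower bounds are necessary for $H$ to replace $G$
inside every larger network, even if one only cares about the probability that
two given vertices are connected. For edge failures and $Q=\{a,b,c\}$, the
larger network can measure $\sep(a,\{b,c\})$ by joining $b$ to $c$ with an
edge that never fails. It then determines $\sep(a,b,c)$, because $a$ and $b$
are disconnected with probability
$\sep(a,\{b,c\})+\sep(b,\{a,c\})-\sep(a,b,c)$. If vertices can fail, then so
can the vertices of $Q$ in the larger network. It measures $\sep(A,B)$ by
attaching a source to $A$ and a sink to $B$, and letting exactly the terminals
outside $A\cup B$ fail.

\subsection{Our Results}
\label{sec:results}

\paragraph{(a) Edge failures.}
Our first theorem (proved in Section~\ref{sec:edge}) shows that bounded size
is impossible already for three terminals, the smallest number for which the
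question is nontrivial. Table~\ref{tab:results} compares this with other
quantities that one may wish to preserve.

\begin{theorem}\label{thm:edge}
For every $n\ge1$ there is a $3$-terminal edge-failure network of size $n$,
such that every edge-failure network that mimics it with quality $\alpha$ for
partitions has size at least
$$\frac{n}{93}-\frac52\log_3\alpha .$$
\end{theorem}

The network is the complete bipartite graph $K_{3,n}$, with each edge failing
with probability $1/2$.

\begin{table}[t]
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Quantity preserved & Terminals & Size of exact replacement & Reference\\
\hline\hline
Minimum edge cuts & any $k$ & at most $2^{2^k}$ & \cite{HKNR98}\\ \hline
Unweighted minimum vertex cuts & any $k$ & $O(k^3)$ & \cite{KW20}\\ \hline
Multicommodity flows & $k=6$ & unbounded & \cite{KM23}\\ \hline
Reliability & $k=2$ & a single edge & folklore\\ \hline
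Reliability, edge failures & $k\ge3$ & unbounded
   & Theorem~\ref{thm:edge}\\ \hline
Reliability, edge and vertex failures & $k\ge6$ & unbounded
   & Theorem~\ref{thm:vertex}\\ \hline
\end{tabular}
\end{center}
\caption{Worst-case size of a network that exactly replaces a $k$-terminal
network.}
\label{tab:results}
\end{table}

\paragraph{(b) Vertex failures.}
Unreliable vertices give the replacement considerably more power. In fact, one
of them is enough to defeat the example above. Take a triangle on the
terminals whose edges fail with probability $(4/5)^n$. Add a vertex that fails
with probability $(125/128)^n$, and join it to the three terminals by edges
that never fail. By \eqref{eq:star3} below, this network mimics $K_{3,n}$
exactly for partitions. Our second theorem (proved in
Section~\ref{sec:vertex}) shows that such a remedy does not exist in general.

\begin{theorem}\label{thm:vertex}
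For every $n\ge1$ there is a $6$-terminal edge-failure network of size $n$,
such that every network that mimics it with quality $\alpha$ for source--sink
pairs has size at least
$$\frac{n}{12}-\frac43\log_3\alpha .$$
Here both the edges and the vertices of the mimicking network may fail.
\end{theorem}

Both theorems extend to larger $k$ by adding isolated terminals. To go back to
the original terminals, identify the added terminals of the mimicking network
with one original terminal in the first case, and delete them in the second.

\paragraph{(c) A matching upper bound.}
The networks in our lower bounds are highly reliable. The next theorem
(proved in Section~\ref{sec:UB}) shows that this is necessary for lower bounds
that tolerate approximation. Let $p(G)$ be the probability that no link of $G$
works. It is the smallest of the values $\sep_G(F)$.

\begin{theorem}\label{thm:UB}
For every $k\ge2$ and $\veps>0$ there is a constant $C=C(k,\veps)$ such that
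the following holds. Every $k$-terminal network $G$ with $p(G)\ge p>0$ has a
mimicking network of size at most $C\ln(e/p)$, whose quality is
$(e/p)^\veps$ for all sets $F$ simultaneously. If $G$ is an edge-failure
network, then so is the mimicking network.
\end{theorem}

\begin{corollary}\label{cor:tight}
Fix $0<\veps\le1/500$, and consider networks with $p(G)\ge p$. As $p\to0$, the
worst-case size needed for quality $(e/p)^\veps$ is $\Theta(\log(1/p))$. This
holds for edge-failure networks and partitions for every fixed $k\ge3$, and
for general networks and source--sink pairs for every fixed $k\ge6$.
\end{corollary}

\subsection{Related Work}
\label{sec:related}

Mimicking networks for minimum cuts were introduced in \cite{HKNR98}. Kratsch
and Wahlstr\"om \cite{KW20} obtained polynomial size for unweighted vertex
cuts with deletable terminals, and Eiben, Sharma, and Wahlstr\"om \cite{ESW26}
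recently obtained quasi-polynomial size for vertex multicuts. The negative
result closest to ours is due to Krauthgamer and Mosenzon \cite{KM23}, who
proved that exact flow sparsifiers for six terminals have unbounded size.

In network reliability, a subnetwork can always be summarized by a table of
probabilities whose number of entries depends only on $k$, and decomposition
algorithms work with such tables \cite{Ros77}. Our results say that the table
cannot always be turned back into a small network. The earlier work on
three-terminal transformations \cite{Leh63,RF77} deals with specific small
replacements. We are not aware of a published lower bound for arbitrary
replacements that grows while $k$ is fixed, nor of a published conjecture in
either direction.

In percolation theory, Gladkov and Zimin \cite{GZ24} showed that edge failures
cannot simulate vertex failures. Gladkov \cite{Gla24} proved that in every
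edge-failure network, the probability that three vertices are all connected is
at most $\sqrt8$ times the square root of the product of their three pairwise
connection probabilities. These works concern the distributions that networks
of unrestricted size can produce. Our proof of Theorem~\ref{thm:edge} rests on
the fact that the corresponding inequality for \emph{disconnection} holds with
a constant exponential in the size, and with no smaller order of growth.

\section{Lower Bounds}
\label{sec:LB}

This section contains the proofs of Theorems~\ref{thm:edge}
and~\ref{thm:vertex}.

\subsection{Technical Outline}
\label{sec:outline}

The number of probabilities to be preserved is a constant, so counting
parameters cannot give a growing lower bound. We use instead the linear
inequalities that minimum cuts must satisfy.

Give each element the weight $-\ln f(v)$. A network of size $h$ has only
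$2^{O(h)}$ relevant cuts, so the lightest one determines $-\ln\sep$ up to an
additive $O(h)$ (Lemma~\ref{lem:main}). Consequently, every linear inequality
that is valid for minimum cuts is valid for the numbers $-\ln\sep$, with an
error of $O(h)$ that does not depend on the failure probabilities.

On the other hand, the numbers $-\ln\sep$ add up when networks are glued along
their terminals (Lemma~\ref{lem:glue}). If one fixed network violates a
homogeneous cut inequality, however slightly, then $n$ glued copies violate it
by $\Omega(n)$. A network that mimics them must therefore have $h=\Omega(n)$.

It remains to find the violated inequality. In both proofs the fixed network
is a star. For edge failures we use a known relation between multiway cuts and
isolating cuts. That relation is false for vertex cuts, and the main step
towards Theorem~\ref{thm:vertex} is a six-terminal inequality that takes its
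place (Lemma~\ref{lem:six}).

\subsection{From Probabilities to Cuts}
\label{sec:prelim}

Let $nG$ be the network obtained from $n$ disjoint copies of $G$ by
identifying the copies of each terminal. Its size is $n$ times that of $G$.

\begin{lemma}[Gluing]\label{lem:glue}
For every set $F$ of pairs of terminals, $\sep_{nG}(F)=\sep_G(F)^n$.
\end{lemma}

\begin{proof}
A link has no terminal among its inner vertices, so it lies within one copy of
$G$. Different copies fail independently.
\end{proof}

The \emph{weight} of an element is $w(v)=-\ln f(v)\in[0,\infty]$. The weight
$w(K)$ of a set of elements is the sum of their weights, so all of $K$ fails
with probability $e^{-w(K)}$. For disjoint nonempty sets of terminals, an
\emph{$(A_1,\ldots,A_r)$-cut} is a set of elements that meets every link
between two different sets $A_j$. Let $\cut_H(A_1,\ldots,A_r)$ be the minimum
weight of such a cut in $H$.

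\begin{lemma}[The lightest cut dominates]\label{lem:main}
Let $H$ be a network of size $h$, and let $\mathcal A=(A_1,\ldots,A_r)$. Then
$$e^{-\cut_H(\mathcal A)}\ \le\ \sep_H(\mathcal A)
  \ \le\ (r+1)^h\,e^{-\cut_H(\mathcal A)} .$$
If $H$ is an edge-failure network, then $(r+1)^h$ can be replaced by $r^h$.
\end{lemma}

\begin{proof}
If all the elements of a lightest cut fail, then no relevant link works. This
gives the first inequality.

For the second, give the terminals in $A_j$ the label $j$, and leave the other
terminals unlabeled. Consider an assignment $\phi$ of labels from
$\{0,1,\ldots,r\}$ to the non-terminals. Let $K_\phi$ consist of the
non-terminals labeled $0$, and of the edges whose endpoints have two distinct
nonzero labels. This is an $\mathcal A$-cut, because a link between different
sets $A_j$ either visits a vertex labeled $0$ or changes label along an edge.

Fix an outcome in which no link between different sets $A_j$ works. We claim
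that some $K_\phi$ has failed entirely. Say that a working non-terminal is
\emph{reached from $A_j$} if it is joined to $A_j$ by a path of working
elements with no terminal among its inner vertices. No vertex is reached from
two different sets, since this would give a working link between them. Label
the failed non-terminals $0$, those reached from $A_j$ by $j$, and all the
remaining ones by $r$.

Suppose that a working edge $uv$ has distinct nonzero labels $j$ and $j'$ at
$u$ and $v$, where without loss of generality $j\ne r$. Then $u$ belongs to
$A_j$ or is reached from it. If $v$ is a non-terminal, it is reached from
$A_j$ too, and so has label $j$. If $v$ is a terminal, there is a working link
from $A_j$ to $A_{j'}$. Both are impossible, which proves the claim.

A union bound over the $(r+1)^h$ assignments gives the second inequality. In
an edge-failure network no vertex fails, with probability one, so the $r^h$
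assignments that avoid the label $0$ suffice.
\end{proof}

\subsection{Lower Bound for Edge Failures}
\label{sec:edge}

Let $Q=\{a,b,c\}$. The next inequality comes from the analysis of isolating
cuts by Dahlhaus, Johnson, Papadimitriou, Seymour, and Yannakakis
\cite{DJPSY94}. We recall its short proof.

\begin{lemma}[Three terminals]\label{lem:three}
Every edge-failure network $H$ with terminals $Q$ satisfies
$$\sum_{t\in Q}\cut_H(t,Q\setminus\{t\})\le 2\cut_H(a,b,c).$$
\end{lemma}

\begin{proof}
Let $K$ be a lightest $(a,b,c)$-cut. We may assume that its weight is finite,
and then it consists of edges. The terminals lie in three different components
of $H-K$. The edges leaving the component of $t$ belong to $K$ and form a
$(t,Q\setminus\{t\})$-cut. Each edge leaves at most two of the three
components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
For a network $H$ in which the following probabilities are positive, put
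$$\rho(H)=\frac{\sep_H(a,b,c)^2}{\prod_{t\in Q}\sep_H(t,Q\setminus\{t\})}.$$
If $H$ is an edge-failure network of size $h$, then Lemmas~\ref{lem:main}
and~\ref{lem:three} give
\begin{equation}\label{eq:rho}
\rho(H)\le 3^{2h}\exp\Big(\sum_{t\in Q}\cut_H(t,Q\setminus\{t\})
   -2\cut_H(a,b,c)\Big)\le 3^{2h}.
\end{equation}

Let $S$ be the star with leaves $a,b,c$, whose center never fails and whose
edges fail with probability $1/2$. The terminals are pairwise disconnected if
and only if at most one edge works. A terminal is disconnected from the other
two if and only if its edge fails or is the only working edge. Hence, by
Lemma~\ref{lem:glue}, the network $G=nS$ has
\begin{equation}\label{eq:star3}
\sep_G(a,b,c)=(1/2)^n,\qquad
\sep_G(t,Q\setminus\{t\})=(5/8)^n\quad\text{for all }t\in Q .
\end{equation}
Therefore $\rho(G)=(128/125)^n$.

If $H$ mimics $G$ with quality $\alpha$, then
$\rho(H)\ge\alpha^{-5}\rho(G)$. Together with \eqref{eq:rho}, this yields
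$2h\ge n\log_3(128/125)-5\log_3\alpha$. The theorem follows because
$\frac12\log_3(128/125)=0.01079\ldots>1/93$.
\end{proof}

\subsection{Lower Bound for Vertex Failures}
\label{sec:vertex}

Now let $Q=\{x_1,y_1,x_2,y_2,x_3,y_3\}$. Given $\sigma\in\{\pm1\}^3$, define
the \emph{side} of $x_i$ to be $\sigma_i$ and the side of $y_i$ to be
$-\sigma_i$. Let $A_\sigma$ and $B_\sigma$ be the sets of terminals of side
$+1$ and $-1$, respectively. The vectors $\sigma$ and $-\sigma$ give the same
bipartition of $Q$, so we get four bipartitions, each into two triples.

\begin{lemma}[Six terminals]\label{lem:six}
Every network $H$ with terminals $Q$ satisfies
$$\sum_{\sigma:\ \sigma_1=1}\cut_H(A_\sigma,B_\sigma)\ \le\
  2\sum_{i=1}^3\cut_H(x_i,y_i)+\sum_{t\in Q}\cut_H(t,Q\setminus\{t\}).$$
\end{lemma}

We shall build an $(A_\sigma,B_\sigma)$-cut by taking a majority vote among
three lightest $(x_i,y_i)$-cuts, and correct its mistakes using the cuts that
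isolate single terminals. Deriving cut inequalities by applying Boolean
functions to given cuts is a known method, developed systematically in
\cite{BNOSSW15}. For the corrections to be cheap, the isolating cut of $x_i$
must not extend beyond the $(x_i,y_i)$-cut. We arrange this by a standard
uncrossing argument, which we give first.

Let $\Gamma$ be a graph with nonnegative vertex weights $w$. For
$X,Y\subseteq V(\Gamma)$, an \emph{$X$--$Y$ separator} is a set of vertices
that meets every path from $X$ to $Y$, including paths with a single vertex.
It may contain vertices of $X\cup Y$. Let $R(X,C)$ be the set of vertices
reachable from $X\setminus C$ in $\Gamma-C$.

\begin{lemma}[Uncrossing]\label{lem:uncross}
Let $Y\subseteq Z$. Let $C$ be a lightest $X$--$Y$ separator and let $D$ be an
$X$--$Z$ separator, both of finite weight. Then there is an $X$--$Z$ separator
$D'\subseteq C\cup R(X,C)$ with $w(D')\le w(D)$.
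\end{lemma}

\begin{proof}
Write $R_C=R(X,C)$ and $R_D=R(X,D)$, and define
$$D'=(C\cap D)\cup(D\cap R_C)\cup(C\cap R_D),\qquad
  C'=(D\setminus R_C)\cup(C\setminus R_D).$$
A vertex of $C\cap D$ lies in both $C'$ and $D'$, and any other vertex of
$C\cup D$ lies in exactly one of them. Thus $w(C')+w(D')=w(C)+w(D)$.

A path from $X$ to $Z$ meets $D$, so it has a first vertex $v$ in $C\cup D$.
If $v\notin C$ then $v\in R_C$, and if $v\notin D$ then $v\in R_D$. In all
cases $v\in D'$, so $D'$ is an $X$--$Z$ separator.

A path from $X$ to $Y$ has a last vertex $v$ in $C\cup D$. If $v\notin C$, then
the path avoids $C$ from $v$ onward, so $v\notin R_C$ because $C$ separates
$X$ from $Y$. Similarly, if $v\notin D$ then $v\notin R_D$, because
$Y\subseteq Z$. In all cases $v\in C'$, so $C'$ is an $X$--$Y$ separator. Hence
$w(C')\ge w(C)$, and therefore $w(D')\le w(D)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:six}]
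We may assume that the right-hand side is finite. Let $\Gamma$ be the graph
whose vertices are the elements of $H$, in which each edge of $H$ is adjacent
to its non-terminal endpoints. For $A\subseteq Q$, let $N(A)$ be the set of
edges of $H$ incident to $A$. For disjoint $A$ and $B$, the links between them
correspond to the paths from $N(A)$ to $N(B)$ in $\Gamma$. Thus the
$(A,B)$-cuts are exactly the $N(A)$--$N(B)$ separators.

\paragraph{Votes.}
For $i=1,2,3$, fix a lightest $(x_i,y_i)$-cut $C_i$, and define
$u_i:V(\Gamma)\to\{-1,0,1\}$ by
$$u_i(v)=\begin{cases}
  0 & \text{if } v\in C_i,\\
  1 & \text{if } v\in R(N(x_i),C_i),\\
  -1 & \text{otherwise.}
\end{cases}$$
The function $u_i$ never takes the values $1$ and $-1$ at two adjacent
vertices, and it equals $-1$ on $R(N(y_i),C_i)$.

For each $t\in\{x_i,y_i\}$, apply Lemma~\ref{lem:uncross} with $C=C_i$,
$X=N(t)$, $Y=N(\{x_i,y_i\}\setminus\{t\})$ and $Z=N(Q\setminus\{t\})$. We
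obtain lightest $(t,Q\setminus\{t\})$-cuts $D_t$ such that
\begin{equation}\label{eq:own}
u_i\ge0\ \text{ on } D_{x_i},\qquad u_i\le0\ \text{ on } D_{y_i}.
\end{equation}

\paragraph{Constructing a cut.}
Fix $\sigma\in\{\pm1\}^3$. The three \emph{votes} of a vertex $v$ of $\Gamma$
are $\sigma_1u_1(v)$, $\sigma_2u_2(v)$ and $\sigma_3u_3(v)$. Give $v$ the color
$s\in\{\pm1\}$ if at least two of its votes equal $s$, and otherwise leave it
uncolored. Adjacent vertices never have opposite colors. Indeed, two
majorities out of three share an index $i$, and $u_i$ would take the values
$1$ and $-1$ at the two vertices.

Let $K_\sigma$ consist of all the uncolored vertices and, for each terminal
$t$, of the vertices of $D_t$ whose color is opposite to the side of $t$. We
claim that $K_\sigma$ is an $(A_\sigma,B_\sigma)$-cut. Suppose that a path from
$N(a)$ to $N(b)$ avoids it, where $a\in A_\sigma$ and $b\in B_\sigma$. All the
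vertices of this path are colored, so they all have the same color. The path
meets $D_a$ at a vertex outside $K_\sigma$, so this color is $+1$. It also
meets $D_b$ at a vertex outside $K_\sigma$, so the color is $-1$, a
contradiction.

\paragraph{Averaging.}
Choose $\sigma$ uniformly at random, and let $z(v)$ be the number of sets
$C_i$ that contain $v$. The nonzero votes of $v$ are independent uniform
signs. Hence $v$ is uncolored with probability $0$ if $z(v)=0$, with
probability $1/2$ if $z(v)=1$, and with probability $1$ if $z(v)\ge2$. In all
cases this probability is at most $z(v)/2$.

Next let $v\in D_t$, where $t\in\{x_i,y_i\}$. By \eqref{eq:own}, the $i$th vote
of $v$ is either zero or the side of $t$. For $v$ to get the opposite color,
both of its other votes must be opposite to that side. The side of $t$ depends
only on $\sigma_i$, so this has probability at most $1/4$. It follows that
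$$\mathbb E\big[\cut_H(A_\sigma,B_\sigma)\big]
  \le\mathbb E\big[w(K_\sigma)\big]
  \le\frac12\sum_{i=1}^3w(C_i)+\frac14\sum_{t\in Q}w(D_t).$$
The left-hand side is the average over the four bipartitions, and multiplying
by $4$ proves the lemma.
\end{proof}

For a star with equal edge weights and a center that never fails,
Lemma~\ref{lem:six} holds with equality. In such a star, both $(x_i,y_i)$ and
$(A_\sigma,B_\sigma)$ have two lightest cuts, which nearly doubles the
corresponding probability when failures are rare. Counted with multiplicity,
there are six such terms on the right and only four on the left. This
imbalance gives the violation that we need.

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
For a network $H$ in which the following probabilities are positive, put
$$\tau(H)=\frac{\prod_{i=1}^3\sep_H(x_i,y_i)^2\cdot
   \prod_{t\in Q}\sep_H(t,Q\setminus\{t\})}
  {\prod_{\sigma:\ \sigma_1=1}\sep_H(A_\sigma,B_\sigma)}.$$
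The numerator has twelve factors, counted with multiplicity, and the
denominator has four. Let $H$ have size $h$. Apply Lemma~\ref{lem:main} with
$r=2$, using its upper bound in the numerator and its lower bound in the
denominator. By Lemma~\ref{lem:six}, we get
\begin{equation}\label{eq:tau}
\tau(H)\le3^{12h}.
\end{equation}

Let $S$ be the star with leaves $Q$, whose center never fails and whose edges
fail with probability $\delta=1/20$. There is no working link between $A$ and
$B$ if and only if all the edges at $A$ fail or all the edges at $B$ fail.
Thus $\sep_S(A,B)=\delta^{|A|}+\delta^{|B|}-\delta^{|A|+|B|}$, and in
particular
$$\sep_S(x_i,y_i)=1.95\,\delta,\qquad
  \sep_S(t,Q\setminus\{t\})\ge\delta,\qquad
  \sep_S(A_\sigma,B_\sigma)\le2\delta^3.$$
Therefore
$$\tau(S)\ge\frac{(1.95\,\delta)^6\,\delta^6}{(2\delta^3)^4}
  =\frac{1.95^6}{16}>3.$$
By Lemma~\ref{lem:glue}, the network $G=nS$ has $\tau(G)>3^n$.

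If $H$ mimics $G$ with quality $\alpha$, then
$\tau(H)\ge\alpha^{-16}\tau(G)$. Together with \eqref{eq:tau}, this yields
$12h\ge n-16\log_3\alpha$, as claimed.
\end{proof}

\section{Upper Bound}
\label{sec:UB}

We now show that every network is approximated by glued copies of one network
from a finite list. The list is obtained by compactness, so our proof gives no
explicit value for $C(k,\veps)$.

\begin{proof}[Proof of Theorem~\ref{thm:UB}]
Fix $Q$. Throughout the proof we work either with all networks or with
edge-failure networks only; both classes are closed under gluing. For a network
$G$ with $p(G)>0$, let $L(G)=-\ln p(G)$, and let $\Phi(G)$ be the vector with
coordinates $-\ln\sep_G(F)$. It has $d=2^{\binom k2}$ coordinates, all in
$[0,L(G)]$. It suffices to find a network $H$ of size at most $C(1+L(G))$ with
\begin{equation}\label{eq:goal}
\|\Phi(H)-\Phi(G)\|_\infty\le\veps(1+L(G)).
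\end{equation}

The vectors $\Phi(G)/L(G)$, over all $G$ with $0<L(G)<\infty$, form a subset
of $[0,1]^d$, which is totally bounded. Hence there are finitely many such
networks $G_1,\ldots,G_m$ whose vectors form an $(\veps/2)$-net of this subset
in the $\ell_\infty$ norm. Write $L_j=L(G_j)$ and $T=(2/\veps)\max_jL_j$. There
are two cases.

Suppose that $L=L(G)\ge T$. Choose $j$ with
$\|\Phi(G)/L-\Phi(G_j)/L_j\|_\infty\le\veps/2$, and let $H=NG_j$, where
$N=\lceil L/L_j\rceil$. By Lemma~\ref{lem:glue}, $\Phi(H)=N\Phi(G_j)$, so
$$\|\Phi(H)-\Phi(G)\|_\infty\le|NL_j-L|+\frac{\veps L}{2}
  \le L_j+\frac{\veps L}{2}\le\veps L.$$
The size of $H$ is at most $1+L/L_j$ times the size of $G_j$.

Suppose instead that $L(G)<T$. The vectors $\Phi(G)$ of all such networks lie
in $[0,T]^d$, so finitely many of them form an $\veps$-net. One of the
corresponding networks satisfies \eqref{eq:goal}.

Both finite lists depend only on $k$ and $\veps$, so a suitable constant $C$
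exists.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
The upper bound is Theorem~\ref{thm:UB}. For the lower bounds, put
$L=\ln(1/p)$ and $\alpha=(e/p)^\veps$, so that $\ln\alpha\le(1+L)/500$.

The network of Theorem~\ref{thm:edge} has $p(G)=2^{-n}$, and we take
$n=\lfloor L/\ln2\rfloor$. The resulting lower bound on the size is
$$\Big(\frac1{93\ln2}-\frac1{200\ln3}\Big)L-O(1)\ \ge\ \frac{L}{100}-O(1).$$

In the six-leaf star, no link works if five specified edges fail. Thus the
network of Theorem~\ref{thm:vertex} has $p(G)\ge20^{-5n}\ge e^{-15n}$, and we
take $n=\lfloor L/15\rfloor$. The resulting lower bound is
$$\Big(\frac1{180}-\frac1{375\ln3}\Big)L-O(1)\ \ge\ \frac{L}{400}-O(1).$$
Adding isolated terminals does not change $p(G)$, so both bounds extend to
larger $k$.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

For edge failures, exact mimicking networks of bounded size exist if and only
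if $k\le2$. With vertex failures, we have not decided the cases $k=3,4,5$, nor
the variant in which non-terminals may fail but only partitions must be
preserved. Our arguments also do not cover directed mimicking networks.

For a fixed quality $\alpha>1$, compactness gives some bound on the size in
terms of $k$, $\alpha$ and $p(G)$. Our theorems show that it must grow at
least as fast as $\log(1/p(G))$. We do not know whether a polynomial in
$\log(1/p(G))$ suffices.

\end{document}
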